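\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lt}{\underline{\tau}}
\newcommand{\ut}{\overline{\tau}}

\title{$L^q$-spectra of self-similar and self-affine measures\\ with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peres and Solomyak proved that the limit defining the $L^q$-spectrum of a self-similar measure exists for all $q\ge0$, whatever the overlaps. We show that their theorem extends neither to negative $q$ nor to self-affine measures. For each $q<0$ we give a self-similar measure on the line, generated by three maps, for which the limit does not exist. For each $q>1$ we give such a self-affine measure in the plane; in particular, a self-affine measure need not have a correlation dimension. Together with an example for $0\le q<1$, this shows that the limit exists for all self-similar measures precisely when $q\ge0$, and for all self-affine measures precisely when $q=1$.

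In the other direction, we prove that the limit exists for every real $q$ for a class of overlapping measures containing all Bernoulli convolutions, biased or not. It follows that three orientation preserving maps are needed for a counterexample on the line.
\end{abstract}

\section{Moments of self-similar and self-affine measures}

The $L^q$-spectrum records how the moments of a measure scale, and is the starting point of multifractal analysis. Let $\{S_i\}_{i\in\iI}$ be an iterated function system (IFS), by which we mean a finite list of invertible affine contractions of $\R^d$, and let $(p_i)_{i\in\iI}$ be a probability vector with positive entries. By \cite{hutchinson} exactly one Borel probability measure satisfies
\[
\mu=\sum_{i\in\iI}p_i\,\mu\circ S_i^{-1},
\]
and its support is the attractor $F=\bigcup_i S_i(F)$. The measure is called \emph{self-affine}, or \emph{self-similar} if the maps are similarities. For $q\in\R$ and $\delta>0$ put
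\[
M_\delta(q)=\sup\sum_j\mu\big(B(x_j,\delta)\big)^q,
\]
where the supremum is over families of disjoint closed balls of radius $\delta$ with centres in $F$. The lower and upper \emph{$L^q$-spectra} of $\mu$ are
\[
\lt(q)=\liminf_{\delta\to0}\frac{\log M_\delta(q)}{\log\delta}
\qquad\text{and}\qquad
\ut(q)=\limsup_{\delta\to0}\frac{\log M_\delta(q)}{\log\delta}.
\]
Dividing by $q-1$ gives the $L^q$-dimensions, which include the box dimensions of $F$ (at $q=0$) and the correlation dimensions of $\mu$ (at $q=2$). The most basic question about these quantities is whether the limit exists, that is, whether
\begin{equation}\label{exists}
\lt(q)=\ut(q).
\end{equation}

For self-similar measures with the strong separation condition, \eqref{exists} holds for every real $q$; see \cite{cawley,olsen}. Peres and Solomyak \cite{peres} proved that it holds for all self-similar, and even self-conformal, measures when $q\ge0$, the case $q=0$ going back to Falconer \cite{falconer89}. Their theorem leaves two problems open.

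The first concerns negative $q$. Here the moments are governed by the lightest balls, and overlaps are known to have unexpected effects even in arithmetically simple examples \cite{hulau,fenglau}. The spectrum has been computed for all $q$ in special cases, such as certain Pisot Bernoulli convolutions \cite{feng05}, but to our knowledge it was not known whether \eqref{exists} can fail.

The second concerns self-affine measures. There \eqref{exists} is known for typical translations when $1<q\le2$ and the maps contract strongly enough \cite{falconer99}, and for $q\ge0$ for various separated carpets \cite{fengwang,fraser16}. At $q=1$ both sides vanish, and the entropy dimension, which takes the place of the $L^1$-dimension, always exists \cite{feng23}. Following examples of Jurga \cite{jurga} and of Baker, Banaji, Feng, Lai and Xiong \cite{bbflx} in wider classes of sets, a self-affine set in $\R^3$ with no box dimension was recently constructed in \cite{recent}. Thus \eqref{exists} can fail at $q=0$, and by continuity for $q$ close to $0$. This does not address the range $q>1$, where the moments are governed by the heaviest balls.

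We settle both problems using an idea from the work of Baker, Fraser and M\'ath\'e \cite{bfm} on inhomogeneous self-similar sets. They observed that the size of a union of overlapping copies of a set depends on how the copies are placed at scales far below their diameter, and that this is decided by the arithmetic of the parameters. In their examples the copies spread out for Garsia parameters and coincide for Pisot parameters. We choose a single translation parameter for which the copies spread out over some long ranges of scales and line up over others. Making a parameter imitate a rational number on sparse ranges of scales is itself a familiar device; see \cite{baker,bakerbanaji,barany}.

In Section~\ref{negative} we disprove \eqref{exists} for self-similar measures on the line at each $q<0$. In Section~\ref{affine} we disprove it for planar self-affine measures at each $q>1$, and complete the picture by treating $0\le q<1$ in $\R^3$. In Section~\ref{positive} we prove that \eqref{exists} holds for all real $q$ for a class of measures which includes every Bernoulli convolution.

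\subsection{Words, codings and meshes}

For a word $w=i_1\dots i_n$ over $\iI$ write $S_w=S_{i_1}\circ\dots\circ S_{i_n}$ and $p_w=p_{i_1}\cdots p_{i_n}$, and let $w^-$ be $w$ without its last letter. Note that $\mu(S_w(F))\ge p_w$. A \emph{coding} of $x\in F$ is an infinite word all of whose prefixes $w$ satisfy $x\in S_w(F)$. In the self-similar case $c_w$ denotes the contraction ratio of $S_w$, we put $c_{\min}=\min_ic_i$, and for $0<\delta<1$ we write
\[
\iI(\delta)=\{w:\ c_w\le\delta<c_{w^-}\}.
\]

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ which may depend on the measure and on $q$, but not on the scale or the point in question, and $A\asymp B$ if also $B\lesssim A$. Let $N_\delta(E)$ be the number of half open cubes of the $\delta$-mesh which meet $E$. For $q\ge0$ we have the standard comparison
\begin{equation}\label{mesh}
M_\delta(q)\asymp\sum_Q\mu(Q)^q,
\end{equation}
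where $Q$ runs over the $\delta$-mesh cubes of positive measure. For $q<0$ we only work with balls.

\section{Negative moments and failure of (\ref{exists}) on the line}\label{negative}

Each IFS in this section has a distinguished map $S_*$, whose fixed point is called $t$. For $0<\eps\le1/|\iI|$ we denote by $\mu_\eps$ the self-similar measure which gives weight $\eps$ to $S_*$ and shares the remaining weight equally among the other maps.

For our first example let
\[
S_0(x)=\frac{3x}{4},\qquad S_1(x)=\frac{x+8}{9},\qquad T(x)=S_0\circ S_1(x)=\frac{x+8}{12}.
\]
Let $U_k$ be the composition of the first $k$ blocks of
\[
T^{1!}\circ S_1^{2!}\circ T^{3!}\circ S_1^{4!}\circ\cdots,
\]
and put
\[
y=\lim_{k\to\infty}U_k(1),\qquad t=S_0(y),\qquad S_*(x)=\frac{x+2t}{3}.
\]

\begin{thm}\label{three}
Let $q_0<0$. If $\eps$ is small enough, then the measure $\mu_\eps$ associated with $\{S_0,S_1,S_*\}$ satisfies
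\[
\lt(q)<\ut(q)\qquad\text{for all }q\le q_0.
\]
\end{thm}

Two orientation preserving maps would not suffice; see Corollary~\ref{two}. Unequal contraction ratios are not essential, however, and our second example is an infinite convolution. Let $t=0.a_1a_2\dots$ be the decimal with $a_1=9$, with $a_i=7$ if $i\ge3$ is odd and lies in none of the intervals $\big((2k)!,(2k+1)!\big]$, and with $a_i=0$ otherwise. Consider the fifteen maps
\begin{equation}\label{decimal}
S_*(x)=\frac{x+9t}{10},\qquad S_d(x)=\frac{x+d}{10}\quad\text{for }d\in\{0,7,9\}\cup\{0.9+j/2:\ 0\le j\le10\},
\end{equation}
where $j$ runs over integers.

\begin{thm}\label{equi}
The conclusion of Theorem~\ref{three} also holds for the IFS \eqref{decimal}.
\end{thm}

The two examples work in the same way. If no other map reached $t$, then small balls near $t$ would be extremely light and would determine the negative moments. But $t$ also lies in a set $E$ of points which can be coded without long runs of $S_*$. The set $\bigcup_{j\ge0}S_*^j(E)$ is the orbital set, in the sense of \cite{bfm}, of the one-map system $\{S_*\}$ with condensation set $E$. On some ranges of scales a bounded number of these copies fill the space around $t$, and there are no very light balls. On other ranges the gaps in the copies line up on one side of $t$, and very light balls reappear. We make this precise in Section~\ref{criterionsection}, and prove the theorems in Sections~\ref{threeproof} and~\ref{equiproof}.

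\subsection{A criterion for non-existence}\label{criterionsection}

Consider an IFS of at least two increasing similarities, each mapping $[0,1]$ into itself, one of which is
\[
S_*(x)=t+r(x-t).
\]
Let $E_L$ be the set of points having a coding in which the letter $*$ never occurs more than $L$ times in a row. We say that a statement about $u>0$ holds \emph{on long ranges} if there are integers $1\le m<n$, with $m/n$ arbitrarily small, such that it holds for all $u\in[r^n,r^m]$.

\begin{prop}\label{criterion}
Assume the following.
\begin{itemize}
\item[\textup{(a)}] For some $L$, on long ranges both $t+u$ and $t-u$ belong to $E_L$.
\item[\textup{(b)}] For some fixed choice of sign, on long ranges $t\pm u\notin\bigcup_{i\ne*}S_i(F)$.
\end{itemize}
Then there are $\theta\in(0,1)$ and $K>0$, depending only on the IFS, such that $\mu_\eps$ satisfies
\[
\lt(q)\le q\Lambda\qquad\text{and}\qquad\ut(q)\ge q(\theta\Lambda+K)-1
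\]
for all $q<0$, where $\Lambda=\log\eps/\log r$. In particular, \eqref{exists} fails whenever $q<0$ and $|q|\big((1-\theta)\Lambda-K\big)>1$.
\end{prop}

\begin{proof}
Fix one range $[r^{n_0},r^{m_0}]$ provided by (a). The sets $E_L$ increase with $L$, so we may assume $L\ge m_0$. Since $S_*$ scales by $r$ about $t$,
\begin{equation}\label{annuli}
t\pm u\in S_*^{\,l-m_0}(E_L)\qquad\text{whenever }l\ge m_0\text{ and }r^{l+1}\le u\le r^l.
\end{equation}
In particular $B(t,r^{m_0})\subset F$.

We first bound $\lt(q)$. Let $[r^n,r^m]$ be a range provided by (b) and, with the sign given there, put $I_l=t\pm[r^{l+1},r^l]$. If $m\le l<n$, then $I_l$ misses $S_i(F)$ for all $i\ne*$, and therefore
\[
\mu_\eps(I_l)=\eps\,\mu_\eps(S_*^{-1}I_l)=\eps\,\mu_\eps(I_{l-1}).
\]
Hence $\mu_\eps(I_{n-1})\le\eps^{n-m}=r^{\Lambda(n-m)}$. For $n>m_0$ the interval $I_{n-1}$ is a ball centred in $F$, with radius $\delta\asymp r^n$. Thus $M_\delta(q)\ge r^{q\Lambda(n-m)}$. Letting $m/n\to0$, which forces $n\to\infty$, we get $\lt(q)\le q\Lambda$.

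Now let $[r^n,r^m]$ be a range provided by (a). Every $x'\in B(t,r^L)$ lies within $r^n$ of a point of
\[
\bigcup_{j=0}^{m}S_*^j(E_L).
\]
Indeed, if $|x'-t|>r^m$ then $x'$ is in this set by \eqref{annuli}; if $r^n\le|x'-t|\le r^m$ then $x'\in E_L$; and otherwise $x'$ is within $r^n$ of one of the points $t\pm r^n\in E_L$.

Let $x\in F$. If $x\notin E_L$, take a coding of $x$ and let $v$ be the part preceding its first run of more than $L$ stars. Then $x=S_v(x')$ with $x'\in S_*^L([0,1])\subset B(t,r^L)$. So in all cases $x$ is within $r^n$ of a point with a coding
\[
v\,{*}^j\,\omega,
\]
where $0\le j\le m$ and neither $v$ nor $\omega$ has a run of more than $L$ stars. Let $w$ be the prefix of this coding which lies in $\iI(r^n)$. Then $S_w(F)\subset B(x,2r^n)$.

Suppose that $w$ has $s$ stars and $h$ other letters. The stars form at most $h+1$ runs. One of these has length at most $2L+m$ and the others have length at most $L$. Choose $\kappa>0$ with $c_i\le r^\kappa$ for all $i$, so that $c_{\min}r^n<c_w\le r^{s+\kappa h}$. We obtain
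\[
s\le Lh+2L+m\qquad\text{and}\qquad s+\kappa h\le n+O(1).
\]
It follows that $h\le n/\kappa+O(1)$ and $s\le\theta n+m+O(1)$, where $\theta=L/(L+\kappa)$. Letters other than $*$ have weight at least $1/|\iI|$. With $K=\log|\iI|/(\kappa\log(1/r))$ this gives
\[
\mu_\eps\big(B(x,2r^n)\big)\ \ge\ p_w\ \ge\ \eps^s|\iI|^{-h}\ \gtrsim\ r^{(\theta\Lambda+K)n+\Lambda m},
\]
uniformly in $x\in F$. A disjoint family of such balls has $\lesssim r^{-n}$ members, so
\[
M_{2r^n}(q)\lesssim r^{-n}\,r^{q(\theta\Lambda+K)n+q\Lambda m}.
\]
Letting $m/n\to0$ gives the bound for $\ut(q)$.
\end{proof}

Since $\Lambda\to\infty$ as $\eps\to0$, both theorems will follow once we have checked (a) and (b).

\begin{remark}
For small $\eps$, the proof also shows that $\log\inf_{x\in F}\mu_\eps(B(x,\delta))/\log\delta$ does not converge. Thus the Minkowski dimension of a self-similar measure, in the sense of \cite{ffk}, need not exist.
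\end{remark}

\subsection{Proof of Theorem \ref{three}}\label{threeproof}

Here $r=1/3$. Both $T$ and $S_1$ map $[8/11,1]$ into itself, and $T([8/11,1])=[8/11,3/4]$. Hence $y\in[8/11,3/4]$ and $t\in[6/11,9/16]$. The first level intervals satisfy
\begin{equation}\label{firstlevel}
S_0([0,1])=[0,3/4],\qquad S_1([0,1])=[8/9,1],\qquad S_*([0,1])\subset[0,17/24],
\end{equation}
and we note that $17/24<8/11$. For each $k$ we can write $y=U_k(y_k)$ with $y_k\in[8/11,1]$. If $\rho_k$ is the contraction ratio of $U_k$, then
\begin{equation}\label{rho}
\frac{\log\rho_k}{\log\rho_{k+1}}\to0.
\end{equation}

\begin{proof}[Proof of \textup{(a)}]
Let $J=[0,8t/9]$. We have $S_0(J)=[0,2t/3]$ and $S_*\circ S_0(J)=[2t/3,8t/9]$, so each point of $J$ has a coding made of the blocks $0$ and $*0$. Thus $J\subset E_1$, and so also $S_1(J)\subset E_1$. Let $V=(0.17,0.19)$. Since $J\supset[0,0.48]$ and $S_1(J)\supset[8/9,0.94]$, we have
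\[
z+V\subset E_1\quad\text{and}\quad z-3V\subset E_1\qquad\text{for all }z\in[8/11,3/4].
\]
Let $k$ be even, and put $N=(k+1)!$ and $\sigma_a=\frac34\rho_k12^{-a}$. For each integer $0\le a<N$ we have $t=S_0\circ U_k\circ T^a(z)$ for some $z\in[8/11,3/4]$. This composition has ratio $\sigma_a$ and does not involve $S_*$. Therefore
\begin{equation}\label{pieces}
t+\sigma_aV\subset E_1\quad\text{and}\quad t-3\sigma_aV\subset E_1\qquad(0\le a<N).
\end{equation}

As $\log12/\log3$ is irrational, the numbers $12^{-b}$, $b\ge0$, are dense in the compact group $(0,\infty)/3^{\Z}$. So there is an integer $R$ such that
\[
\bigcup_{b=0}^{R}\ \bigcup_{j\in\Z}3^{-j}12^{-b}V=(0,\infty).
\]
Take $k$ so large that $N>R$. Let $0\le a<N-R$ and $\sigma_{a+R+3}\le u\le\sigma_{a+R+2}$. Applying the last display to $u/\sigma_a$, we can write $u=3^{-j}\sigma_{a+b}v$ with $0\le b\le R$ and $v\in V$. Then $12^2v\le3^j\le12^{R+3}$, so $0\le j\le3R+9$. Moreover
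\[
t+u=S_*^{j}(t+\sigma_{a+b}v)\qquad\text{and}\qquad t-u=S_*^{j+1}(t-3\sigma_{a+b}v).
\]
By \eqref{pieces}, both points lie in $E_L$ with $L=3R+11$. Varying $a$, this holds for all $u\in[\sigma_{N+2},\sigma_{R+2}]$. The endpoints of this interval are fixed multiples of $\rho_{k+1}$ and $\rho_k$, so (a) follows from \eqref{rho}.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Suppose that $G\subset[8/11,9/8)$ is disjoint from $F$. The set $S_1(G)$ lies in $[32/33,9/8)$, which by \eqref{firstlevel} meets no first level interval other than $S_1([0,1])$. Hence
\[
S_1(G)\cap F=S_1(G\cap F)=\emptyset.
\]
Similarly $T(G)=S_0(S_1(G))$ lies in $[8/11,27/32)$, which meets no first level interval other than $S_0([0,1])$, and so $T(G)\cap F=\emptyset$. Starting from $G=(1,9/8)$ and iterating, we conclude that
\[
\big(U_k(1),\,U_k(1)+\rho_k/8\big)\cap F=\emptyset\qquad\text{for all }k.
\]
Let $k$ be odd. Since $S_1(1)=1$ we have $U_k(1)=U_{k+1}(1)$, and therefore
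\[
0\le U_k(1)-y=\rho_{k+1}(1-y_{k+1})<\rho_{k+1}.
\]
If $\rho_{k+1}\le u\le\rho_k/12$, then $S_0^{-1}(t+u)=y+4u/3$ lies in the gap above, so $t+u\notin S_0(F)$. Also $t+u<8/9$, so $t+u\notin S_1(F)$. Now (b) follows from \eqref{rho}.
\end{proof}

\subsection{Proof of Theorem \ref{equi}}\label{equiproof}

Here $r=1/10$. The eleven maps with digits $0.9,1.4,\dots,5.9$ send $[0,1]$ into $[0.09,0.69]$, and $S_*([0,1])\subset[0.81,1]$.

\begin{proof}[Proof of \textup{(a)}]
The interval $J=[1/10,59/90]$ has length greater than $1/2$ and is the union of its images under these eleven maps. Thus $J\subset E_0$. Writing $y_i=0.a_{i+1}a_{i+2}\dots$, we get
\[
t+10^{-i}(J-y_i)=S_{a_1\dots a_i}(J)\subset E_0.
\]
Let $k\ge1$, and let $i$ be odd with $(2k+1)!<i\le(2k+2)!-3$. Then $a_{i+1}a_{i+2}a_{i+3}=070$, so $y_i\in[0.07,0.078]$ and $y_{i+1}\in[0.7,0.708]$. With $A=[0.055,0.55]$ it follows that $A\subset J-y_i$ and $-A\subset J-y_{i+1}$. Hence $t+10^{-i}A$ and $t-10^{-i-1}A$ lie in $E_0$, and their images under $S_*$ lie in $E_1$. Consequently $t\pm10^{-l}A\subset E_1$ for all integers $l$ with $(2k+1)!+2\le l\le(2k+2)!-2$. Consecutive intervals $10^{-l}A$ share an endpoint, so (a) holds.
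\end{proof}

\begin{proof}[Proof of \textup{(b)}]
We claim that if $z=0.b_1\dots b_l$ is a finite decimal with digits in $\{0,7\}$, then $(z-10^{-l-1},z)$ misses $F$. This is clear for $l=0$. For $l\ge1$ the interval lies in $(-\infty,0.078)$ if $b_1=0$, and in $(0.69,0.78)$ if $b_1=7$. In either case it can meet only the first level interval $S_{b_1}([0,1])$, and the claim follows by induction on applying $S_{b_1}^{-1}$.

Let $m=(2k)!$, $n=(2k+1)!$ and $t'=0.a_1\dots a_m$. By the claim, $S_9(F)$ misses $(t'-10^{-m-1},t')$. Since $0\le t-t'<10^{-n}$, this interval contains $t-u$ whenever $10^{-n}\le u\le10^{-m-2}$. The sets $S_d(F)$ with $d\ne9$ lie in $[0,0.8]$ and also miss these points. This proves (b).
\end{proof}

\section{Non-negative moments of self-affine measures}\label{affine}

For $q\ge0$ the theorem of Peres and Solomyak rules out self-similar examples. With two different contraction rates, however, it can pay to use one family of maps for the first half of a word and another for the second half. The moments at scale $\delta$ then depend on how the base points of cylinders of width $\sqrt\delta$ are distributed at scale $\delta$. This is the quantity controlled by Garsia's lemma \cite{garsia} in \cite[Section 2]{bfm}.

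Fix an integer $m\ge2$ and a Liouville number $t\in(0,1)$, and let
\[
P_N=\Big\{\sum_{k=1}^N(a_k+tb_k)m^{-k}:\ a_k,b_k\in\{0,\dots,m-1\}\Big\}\subset[0,2].
\]
As $t$ is irrational, different choices of digits give different points, so $|P_N|=m^{2N}$. The two parts of the next lemma correspond to the Garsia and Pisot cases of \cite{bfm}.

\begin{lma}\label{spacing}
Write $\delta=m^{-2N}$.
\begin{itemize}
\item[\textup{(i)}] For infinitely many $N$, every interval of length $\delta$ contains at most $m+3$ points of $P_N$.
\item[\textup{(ii)}] Along some sequence $N\to\infty$ we have $N_\delta(P_N)\le m^{N+o(N)}$.
\end{itemize}
\end{lma}

\begin{proof}
The points of $P_N$ are $(A+tB)m^{-N}$ with integers $0\le A,B<m^N$.

For (i), take a reduced fraction $p/s$ with $|t-p/s|<s^{-2}$ and $s$ large, and choose $N$ with $m^N\le s<m^{N+1}$. Then $A+tB$ is within $1/s$ of $(As+Bp)/s$. The integers $As+Bp$ are distinct, because $0\le B<s$. So an interval of length $m^{-N}<m/s$ contains at most $m+3$ of the numbers $A+tB$.

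For (ii), given $k$ take $p/s$ with $s\ge2$ and $|t-p/s|<s^{-k}$, and choose $N$ with $m^{2N}\le s^k<m^{2N+2}$. Every point of $P_N$ is then within $\delta$ of $s^{-1}m^{-N}\Z$. Hence $N_\delta(P_N)\lesssim sm^N\le m^{N+(2N+2)/k}$. Now let $k\to\infty$.
\end{proof}

Consider the following two families of maps of the plane, with integer digits:
\begin{align*}
\text{type I:}&\qquad(x,z)\mapsto\Big(\frac{x+a+tb}{m},\ \frac{z}{m^2}\Big),&&0\le a,b<m,\\
\text{type II:}&\qquad(x,z)\mapsto\Big(\frac{x}{m},\ \frac{z+c}{m^2}\Big),&&0\le c<m^2.
\end{align*}
This is a list of $2m^2$ maps, in which one map appears twice.

\begin{thm}\label{planar}
The self-affine measure giving equal weight to these $2m^2$ maps satisfies
\[
\lt(q)\le\frac{q-1}{2}+\frac{q\log2}{\log m}\qquad\text{and}\qquad\ut(q)\ge q-1
\]
for all $q>1$. Thus \eqref{exists} fails if $m>4^{q/(q-1)}$. In particular, for $m=17$ it fails for every $q\ge2$, and the correlation dimension does not exist.
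\end{thm}

\begin{proof}
Choose an infinite sequence of maps independently and uniformly, and set the digits which a map does not use equal to $0$. Then $\mu$ is the law of
\[
(X,Z)=\Big(\sum_{k\ge1}(a_k+tb_k)m^{-k},\ \sum_{k\ge1}c_km^{-2k}\Big).
\]

Let $N$ be as in Lemma~\ref{spacing}(i) and $\delta=m^{-2N}$. Condition on the types of the first $N$ maps and on all later maps, and suppose that $j$ of the first $N$ have type I. Then $X$ and $Z$ are independent. Up to translations, $X$ is uniform on $m^{2j}$ points of $P_N$ and $Z$ is uniform on $m^{2(N-j)}$ points of $\delta\Z$. So every $\delta$-mesh square $Q$ has conditional probability at most $(m+3)\delta$. Averaging gives $\mu(Q)\le(m+3)\delta$, and hence
\[
\sum_Q\mu(Q)^q\le\max_Q\mu(Q)^{q-1}\lesssim\delta^{q-1}.
\]
By \eqref{mesh}, $\ut(q)\ge q-1$.

Now let $N$ be as in Lemma~\ref{spacing}(ii). With probability $4^{-N}$ the first $N$ maps have type I and the next $N$ have type II. In that event $X$ is within $2\delta$ of $P_N$ and $0\le Z\le\delta$. So some collection of at most $m^{N+o(N)}$ mesh squares has total measure at least $4^{-N}$. By H\"older's inequality,
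\[
\sum_Q\mu(Q)^q\ge4^{-qN}m^{-(q-1)(N+o(N))},
\]
which gives the bound for $\lt(q)$.
\end{proof}

For $0\le q<1$ we add a coordinate. The case $q=0$ of the resulting non-existence statement is due to \cite{recent}, whose example is also a parameter-dependent self-affine subset of $[0,2]\times[0,1]^2$. We include a proof in order to reach every $q<1$. Consider the maps
\begin{align*}
\text{type I:}&\qquad(x,y,z)\mapsto\Big(\frac{x+a+tb}{m},\ \frac ym,\ \frac{z+c}{m^2}\Big),&&0\le a,b<m,\quad0\le c<m^2,\\
\text{type II:}&\qquad(x,y,z)\mapsto\Big(\frac xm,\ \frac{y+e}{m},\ \frac{z}{m^2}\Big),&&0\le e<m,
\end{align*}
and share weight $1/2$ equally among the maps of each type.

\begin{thm}\label{spatial}
The resulting self-affine measure satisfies
\[
\ut(q)-\lt(q)\ge\frac{1-q}{4}-\frac{\log2}{\log m}
\]
for $0\le q<1$. Thus \eqref{exists} fails if $m>16^{1/(1-q)}$.
\end{thm}

\begin{proof}
As before, write $\mu$ as the law of $(X,Y,Z)$, where $Y=\sum_ke_km^{-k}$, and put $\delta=m^{-2N}$.

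Let $N$ be as in Lemma~\ref{spacing}(i). Let $\nu$ be the law of $(X,Y,Z)$ given that the first $N$ maps have type I and the next $N$ have type II, so that $\mu\ge4^{-N}\nu$. If we also condition on all later maps, the three coordinates are independent. Up to translations they are uniform on $P_N$, on $m^N$ points of $\delta\Z$, and on $m^{2N}$ points of $\delta\Z$, respectively. Hence $\nu(Q)\lesssim m^{-5N}$ for every mesh cube, and
\[
\sum_Q\mu(Q)^q\ge4^{-qN}\Big(\max_Q\nu(Q)\Big)^{q-1}\gtrsim4^{-qN}m^{5N(1-q)}.
\]
Therefore
\[
\lt(q)\le-\frac52(1-q)+\frac{q\log2}{\log m}.
\]

Now let $N$ be as in Lemma~\ref{spacing}(ii). Fix the types of the first $2N$ maps, with $i$ maps of type I in the first half and $j$ in the second. Up to an error of $2\delta$, the coordinate $X$ is the sum of a point of $P_N$ and one of $m^{2j}$ points of $[0,2m^{-N}]$. Its possible values therefore meet at most $m^{N+\min\{2j,N\}+o(N)}$ mesh intervals. The possible values of $Y$ and $Z$ meet $\lesssim m^{2N-i-j}$ and $\lesssim m^{2i}$ mesh intervals respectively. Apart from the $o(N)$ term, the three exponents add up to
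\[
3N+i+\min\{j,N-j\}\le9N/2.
\]
Summing over the $4^N$ choices of types gives $N_\delta(F)\le4^Nm^{9N/2+o(N)}$. By H\"older's inequality $\sum_Q\mu(Q)^q\le N_\delta(F)^{1-q}$, so
\[
\ut(q)\ge-(1-q)\Big(\frac94+\frac{\log2}{\log m}\Big).
\]
Subtracting the two bounds completes the proof.
\end{proof}

The overlaps can be hidden by the usual lifting argument, which is also used in \cite{recent}.

\begin{cor}\label{ssc}
For every $q>1$ there is a self-affine measure in $\R^3$ for which \eqref{exists} fails, and whose IFS has equal weights, has a single diagonal linear part and satisfies the strong separation condition.
\end{cor}

\begin{proof}
Take $m>4^{q/(q-1)}$ in Theorem~\ref{planar} and number the maps $S_0,\dots,S_{n-1}$. For $0<\rho<1/(2n)$, replace $S_i$ by
\[
(x,z,u)\mapsto\big(S_i(x,z),\ \rho(u+2i)\big).
\]
The last coordinate separates the first level pieces. It ranges over a Cantor set $C$ with $N_\delta(C)\lesssim\delta^{-\eta}$, where $\eta=\log n/\log(1/\rho)$. The mass of each planar mesh square is divided among at most $N_\delta(C)$ cubes, so the sum in \eqref{mesh} is multiplied by a factor between $N_\delta(C)^{1-q}$ and $1$. Hence $\lt(q)$ and $\ut(q)$ change by at most $\eta(q-1)$, which tends to $0$ with $\rho$.
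\end{proof}

Combining Theorems~\ref{three}, \ref{planar} and~\ref{spatial} with \cite{peres} answers the existence question for each value of $q$.

\begin{cor}\label{complete}
Let $q\in\R$.
\begin{itemize}
\item The equality \eqref{exists} holds for all self-similar measures if and only if $q\ge0$.
\item The equality \eqref{exists} holds for all self-affine measures if and only if $q=1$.
\end{itemize}
\end{cor}

\section{The case of Bernoulli convolutions}\label{positive}

The examples of Section~\ref{negative} rely on gaps in the attractor. We now show that if there are no gaps, and one end of the attractor is as light as possible, then \eqref{exists} holds whatever the overlaps. Conditions on the weights of the extreme maps have been used before to compare neighbouring intervals for measures of finite type; see for instance \cite{hare}. We need such a condition at one end only, and make no arithmetic assumption.

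\begin{thm}\label{interval}
Let $\mu$ be a self-similar measure for an IFS of increasing similarities with attractor $[0,1]$. Suppose that exactly one map $S_0$ fixes $0$, and that
\[
\frac{\log p_0}{\log c_0}=\max_{i\in\iI}\frac{\log p_i}{\log c_i}.
\]
Then \eqref{exists} holds for every $q\in\R$.
\end{thm}

Denote the maximum by $\alpha$. Then $p_w\ge c_w^\alpha$ for every word $w$. Also $\mu([0,u])=p_0\,\mu([0,u/c_0])$ for small $u$, and so $\mu([0,u])\lesssim u^\alpha$ for all $u>0$. Write $F_w=S_w([0,1])$ and
\[
f_\delta(x)=\sum_{w\in\iI(\delta):\ x\in F_w}p_w.
\]
This function ignores cylinders which come close to $x$ without containing it. The next lemma says that little is lost by this on the right of $x$.

\begin{lma}\label{onesided}
For $x\in[0,1]$ and $0<\delta<1$ we have $\mu([x,x+\delta])\lesssim\log(2/\delta)\,f_\delta(x)$.
\end{lma}

\begin{proof}
Stop each infinite word at its first prefix $u$ for which $c_u\le\delta$ or $x\notin F_u$. Then $\mu=\sum_up_u\,\mu\circ S_u^{-1}$, summed over the stopped words. Those with $x\in F_u$ belong to $\iI(\delta)$, and together they contribute at most $f_\delta(x)$ to $\mu([x,x+\delta])$.

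Suppose that $x\notin F_u$ and that $F_u$ meets $[x,x+\delta]$. Since $F_u$ is an interval, $S_u(0)>x$. Writing $v=u^-$, the contribution of $u$ is therefore at most
\[
p_u\,\mu([0,\delta/c_u])\lesssim p_v(\delta/c_v)^\alpha.
\]
We have $x\in F_v$ and $c_v>\delta$, so $v$ extends to a word $w\in\iI(\delta)$ with $x\in F_w$. This word satisfies $p_w\ge p_v(c_w/c_v)^\alpha\gtrsim p_v(\delta/c_v)^\alpha$. Finally, $u$ consists of a prefix of $w$ and one further letter, so each $w$ arises from $\lesssim\log(2/\delta)$ words $u$. Summing proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interval}]
By \cite{peres} we may assume $q<0$. For $0<\eta\le1$ put
\[
\Phi(\eta)=\frac1\eta\int_0^1\mu\big(B(x,\eta)\big)^q\,dx.
\]
This function is non-increasing and $\Phi(1)=1$. If $x\in B(x_j,\eta)$ then $B(x,\eta)\subset B(x_j,2\eta)$. Integrating over these sets for a disjoint family of balls $B(x_j,2\eta)$ gives
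\begin{equation}\label{compare}
M_{2\eta}(q)\le\Phi(\eta).
\end{equation}
Fix $0<\delta<c_{\min}$. Divide $[0,1]$ into closed intervals $I$ of a common length between $c_{\min}\delta/4$ and $c_{\min}\delta/2$, and put $f_I=\inf_If_\delta>0$. We first show that
\begin{equation}\label{submult}
\Phi(\delta\eta)\le2\,\Phi(\eta)\sum_If_I^q.
\end{equation}

Fix $I$. If $w\in\iI(\delta)$ and $F_w$ meets $I$, then $F_w$ is longer than $I$ and so contains an endpoint of $I$. List the words for which $F_w$ contains the left endpoint in order of decreasing $S_w(1)$. List the remaining words for which $F_w$ meets $I$ in order of increasing $S_w(0)$. Go through each list in order, choosing $b_w\in[0,p_w]$ as large as possible subject to the total for that list not exceeding $f_I$. Put $b_w=0$ for all other words.

For $x\in I$, the words with $x\in F_w$ form an initial segment of each list. If these segments have $p$-weights $W_1$ and $W_2$, then $W_1+W_2=f_\delta(x)\ge f_I$, and their $b$-weights are $\min\{W_1,f_I\}$ and $\min\{W_2,f_I\}$. Hence
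\[
\sum_wb_w\le2f_I\qquad\text{and}\qquad\sum_{w:\ x\in F_w}b_w\ge f_I\quad\text{for all }x\in I.
\]
Self-similarity gives $\mu(B(x,\delta\eta))\ge\sum_{w:\,x\in F_w}b_w\,\mu(B(S_w^{-1}x,\eta))$. By Jensen's inequality,
\[
\mu\big(B(x,\delta\eta)\big)^q\le f_I^{\,q-1}\sum_{w:\ x\in F_w}b_w\,\mu\big(B(S_w^{-1}x,\eta)\big)^q\qquad(x\in I).
\]
The integral of $\mu(B(S_w^{-1}x,\eta))^q$ over $F_w$ is $c_w\eta\Phi(\eta)\le\delta\eta\Phi(\eta)$. Integrating over $I$ and summing over all $I$ now gives \eqref{submult}.

Next we bound the sum in \eqref{submult}. Choose $0<\gamma\le1/4$ such that each $S_i(1)$ either equals $1$ or is at most $1-\gamma$. Let $a$ be the left endpoint of $I$. If $a\le1-\delta$, then the ball $B(a+3\delta/4,\gamma\delta)$ is centred in $[0,1]$ and lies in $[x,x+\delta]$ for every $x\in I$. By Lemma~\ref{onesided},
\[
\mu\big(B(a+3\delta/4,\gamma\delta)\big)\lesssim\log(2/\delta)\,f_I.
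\]
These balls can be split into a bounded number of disjoint families.

There remain a bounded number of intervals $I\subset[1-\delta,1]$. Consider $w\in\iI(\delta/c_{\min})$, so that $c_w>\delta$. If $S_w(1)\ne1$, then looking at the first letter of $w$ whose map does not fix $1$ shows that $F_w$ misses $B(1,\gamma\delta)$. If $S_w(1)=1$, then $F_w\supset I$, and for each $x\in I$ we can extend $w$ by a bounded number of letters to a word of $\iI(\delta)$ whose cylinder contains $x$. Therefore $\mu(B(1,\gamma\delta))\lesssim f_I$.

It follows that for a constant $C$ independent of $\delta$,
\[
2\sum_If_I^q\ \le\ D(\delta):=C\big(\log(2/\delta)\big)^{|q|}M_{\gamma\delta}(q).
\]
Iterating \eqref{submult} gives $\Phi(\delta^n)\le D(\delta)^n$. By \eqref{compare} and the monotonicity of $\Phi$,
\[
\lt(q)\ge\frac{\log D(\delta)}{\log\delta}.
\]
The upper limit of the right hand side as $\delta\to0$ is $\ut(q)$, which completes the proof.
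\end{proof}

\begin{cor}\label{two}
If $\mu$ is a self-similar measure on the line generated by two increasing similarities, then \eqref{exists} holds for every $q\in\R$. In particular, this is true of all Bernoulli convolutions, with any contraction ratio and any bias.
\end{cor}

\begin{proof}
If the maps share a fixed point, then $\mu$ is a point mass. Otherwise we may take the fixed points to be $0$ and $1$. If $c_0+c_1<1$, the strong separation condition holds and the result is classical \cite{cawley,olsen}. If $c_0+c_1\ge1$, the attractor is $[0,1]$ and Theorem~\ref{interval} applies, after a reflection if necessary.
\end{proof}

We do not know whether the assumptions on the end map in Theorem~\ref{interval} can be dropped. Also, the measures in Section~\ref{negative} depend on $q_0$, and for a fixed one of them our estimates say nothing about negative $q$ close to $0$.

\begin{ques}
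Does \eqref{exists} hold for every real $q$ whenever the support of a self-similar measure is an interval? Is there a single self-similar measure for which \eqref{exists} fails for every $q<0$?
\end{ques}

\end{document}
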